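# Einstein-Langevin Equations to All Orders in the Curvature of a Plane Wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Einstein-Langevin equations describe the dissipation and noise that quantum matter induces on the metric. We derive them in closed form around a plane wave of arbitrary profile, without expanding in its curvature, for a scalar field with any mass and curvature coupling. The kernels are off shell, gauge invariant and renormalized. They also give the first curvature correction on any weak radiative background, and the high frequency limit of the noise along a null geodesic of any spacetime. Beyond lowest order the running coupling constants do not determine the equations, even for massless fields.

---

Quantum matter acts on the geometry in two ways. Its mean energy-momentum tensor responds, with memory, to changes in the metric, and the fluctuations about that mean make the metric fluctuate. Both effects enter the study of evaporating black holes, of the early universe, and of gravitational waves in regions of strong curvature [1,2].

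The first effect is contained in the semiclassical Einstein equations. Adding a Gaussian source for the second gives the Einstein-Langevin Equations (ELEs) [3,4],

$$
\frac{1}{8\pi G}G_{\mu\nu}-\alpha H^{(1)}_{\mu\nu}-\beta H^{(2)}_{\mu\nu}=\langle T_{\mu\nu}\rangle+T^{stoch}_{\mu\nu},\tag{1}
$$

which are linearized around a mean field solution. The tensors $H^{(i)}_{\mu\nu}$ come from the terms $\alpha R^2+\beta R_{\mu\nu}R^{\mu\nu}$ in the action, normalized as in Ref. [5].

For a symmetric tensor $f$, let $T(f)=\int\sqrt{-g}\,f^{\mu\nu}T_{\mu\nu}$. Matter enters Eq. (1) through the dissipation and noise kernels

$$
D(f,h)=\int\sqrt{-g}\,f^{\mu\nu}\,\delta\langle T_{\mu\nu}\rangle[h],\qquad N(f,h)={\rm Re}\,\langle T(f)T(h)\rangle_c .\tag{2}
$$

Here $\delta\langle T_{\mu\nu}\rangle[h]$ is the retarded response to $g\to g+h$, and $c$ denotes the connected part. The two kernels are the real and imaginary parts of the Closed Time Path (CTP) effective action.

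Lombardo and Mazzitelli [5] found both kernels for a scalar field of arbitrary mass and coupling, to lowest order in the curvature. They showed that for a massless field the kernels follow from the running of $\alpha$ and $\beta$. Formal expressions on general backgrounds were given later [6,7]. The noise has been evaluated in de Sitter space [8], approximately in Schwarzschild space [9], and for impulsive plane waves [10]. The massless Euclidean action is known to third order in the curvature [11].

The work closest to ours is that of Stanley and Hollowood [12]. Using a method developed for photons by Hollowood and Shore [13], they found the refractive index that a massive scalar loop gives to on-shell gravitons in a plane wave. The ELEs require the response of all components of the metric, off shell, together with the noise. To our knowledge the two kernels have been obtained together in closed form only on conformally flat backgrounds.

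Here we will obtain them on an arbitrary plane wave, to all orders in its curvature. The kernels of Ref. [5] are the special case of zero amplitude. We will then draw consequences for backgrounds without symmetry, and show that the link with the running couplings fails at first order in the Weyl tensor.

The plan is the following. In light-cone gauge the matter loop becomes a pair of nonrelativistic particles in a harmonic trap, and their relative motion can be integrated exactly. We renormalize in proper time, which fixes all contact terms covariantly. We then assemble the CTP action and read off the ELEs.

Consider a real scalar field with action $-\frac12\int\sqrt{-g}\,[(\partial\phi)^2+m^2\phi^2+\xi R\phi^2]$ on the background

$$
ds^2=-2\,du\,dv-K_{ab}(u)x^ax^b\,du^2+dx^adx^a,\qquad a,b=1,2 .\tag{3}
$$

The symmetric matrix $K_{ab}=R_{uaub}$ is any smooth function of $u$. One has $\sqrt{-g}=1$, $R=0$ and $R_{uu}={\rm tr}K$. The vector $n=\partial_v$ is covariantly constant.

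The results will be expressed through the Jacobi matrix $A(u,u')$, defined by

$$
\ddot A=-K(u)A,\qquad A(u',u')=0,\qquad \dot A(u',u')=1,\tag{4}
$$

where a dot is $\partial_u$. We put $\tau=u-u'$, $B=-\partial_{u'}A$, and

$$
\Omega=\dot AA^{-1},\qquad \Omega'=A^{-1}B,\qquad W=(A^{-1})^T .\tag{5}
$$

In flat space these three matrices equal $1/\tau$.

On functions proportional to $e^{-ikv}$,

$$
\Box=2k\,(i\partial_u-H_k),\qquad H_k=-\frac{1}{2k}\partial_a\partial_a+\frac k2\,x^TKx .\tag{6}
$$

This is the Hamiltonian of an oscillator of mass $k$. Its unitary evolution operator has the kernel

$$
U_k(u,x;u',x')=\frac{k}{2\pi i\sqrt{\det A}}\exp\frac{ik}{2}\left(x^T\Omega x-2x^TWx'+x'^T\Omega'x'\right).\tag{7}
$$

We take the field in the vacuum of the modes with $k>0$, whose Wightman function is

$$
G^+=\int_0^\infty\frac{dk}{4\pi k}\,e^{-ik(v-v')}e^{-im^2\tau/2k}\,U_k .\tag{8}
$$

For a wave of finite duration this is both the *in* and the *out* vacuum [14].

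The perturbations will be smooth, of compact support in $u$, and rapidly decreasing in $v$ and $x^a$. We write $h=\int\frac{dP}{2\pi}e^{-iPv}h_P$ and assume that $h_P$ vanishes near $P=0$. The gauge transformation $h_{\mu\nu}\to h_{\mu\nu}+2\nabla_{(\mu}\zeta_{\nu)}$ with

$$
\zeta_v=-\tfrac12\partial_v^{-1}h_{vv},\qquad \zeta_\mu=-\partial_v^{-1}(h_{\mu v}+\partial_\mu\zeta_v)
$$

sets $h_{\mu\nu}n^\nu=0$. In this light-cone gauge

$$
h_{\mu\nu}=-2\,\partial_v^{-2}\,\delta R_{\mu v\nu v}.\tag{9}
$$

The right hand side is gauge invariant, because the background Riemann tensor vanishes on contraction with $n$.

With upper indices, only the components $h^{IJ}$ with $I,J\in\{v,1,2\}$ survive. We trade them for six unconstrained gauge invariant functions,

$$
X=\partial_I\partial_Jh^{IJ},\qquad Y^a=\partial_Jh^{aJ},\qquad Z^{ab}=h^{ab}.\tag{10}
$$

Since $\Gamma^\mu_{IJ}=0$ and $h^{uu}=0$, the perturbed scalar curvature is $\delta R=X-\Box\,{\rm tr}Z$.

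We now turn to the effective action. For any metric, write $\sqrt{-g}=e^{2w}$ and $\phi=e^{-w}\chi$. The matter action becomes $-\frac12\int\chi(L+m^2)\chi$, where

$$
L=-\partial_\mu g^{\mu\nu}\partial_\nu+{\cal U},\qquad {\cal U}=\xi R+e^{-w}\partial_\mu(g^{\mu\nu}\partial_\nu e^w).\tag{11}
$$

The Schwinger-DeWitt expansion [1] reads ${\rm Tr}\,e^{-isL}=b_0/s^2+b_1/s+b_2+\dots$. The coefficients $b_0$, $b_1$ and $b_2$ are integrals of local terms of order zero, one and two in the curvature. The renormalized *in-out* action of the matter is

$$
S_{eff}=-\frac i2\int_0^\infty\frac{ds}{s}\left\{e^{-im^2s}\left[{\rm Tr}\,e^{-isL}-\frac{b_0}{s^2}-\frac{b_1}{s}\right]-b_2\,e^{-i\mu^2s}\right\}.\tag{12}
$$

With these subtractions $G$ is the measured Newton constant, and we set the measured cosmological constant to zero. The other couplings run as in Ref. [5]:

$$
\mu\frac{d\alpha}{d\mu}=-\frac{1}{32\pi^2}\left[\left(\xi-\tfrac16\right)^2-\tfrac1{90}\right],\qquad \mu\frac{d\beta}{d\mu}=-\frac{1}{960\pi^2}.\tag{13}
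$$

On the plane wave, Eq. (6) gives the kernel of $e^{is\Box}$:

$$
{\cal G}_s=\int\frac{dk}{2\pi}\,e^{-ik(v-v')}\delta(\tau-2ks)\,U_k=-\frac{i\,\Delta^{1/2}}{(4\pi s)^2}\,e^{i\sigma/2s}.\tag{14}
$$

Here $\sigma$ is the world function and $\Delta^{1/2}=\tau/\sqrt{\det A}$. The integral $\int_0^\infty ds\,e^{-im^2s}{\cal G}_s$ is the time ordered version of Eq. (8), so Eq. (12) refers to the chosen state.

The first variation of the trace is $-is\,{\rm Tr}(\delta L\,{\cal G}_s)$. It involves at most two derivatives of Eq. (14) at coincident points, so it contains only the powers $s^{-2}$ and $s^{-1}$. These are removed in Eq. (12), and we recover the known result $\langle T_{\mu\nu}\rangle=0$ [14]. It follows that the second variation of $S_{eff}$ is gauge invariant and does not depend on how the metric is parametrized.

We may therefore take the perturbed inverse metric to be exactly $g^{\mu\nu}-h^{\mu\nu}$, with $h$ in light-cone gauge. Then $w=\frac14{\rm tr}Z+O(h^2)$, and

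$$
L=-\Box+L_h+{\cal U}^{(2)}+O(h^3),\qquad L_h=\partial_Ih^{IJ}\partial_J+\tfrac14X+\left(\xi-\tfrac14\right)\delta R,
$$

where ${\cal U}^{(2)}$ is the quadratic part of ${\cal U}$. Integration by parts gives

$$
\int\chi_1L_h\chi_2=\int\left[\tfrac14h^{IJ}(\partial_1-\partial_2)_I(\partial_1-\partial_2)_J+\left(\xi-\tfrac14\right)\delta R\right]\chi_1\chi_2,\tag{15}
$$

with $\partial_i$ acting on $\chi_i$. This vertex contains no $u$ derivative of the matter field, which is what makes an exact calculation possible.

The part of the trace that is quadratic in $h$ is

$$
-is\int{\cal U}^{(2)}\,{\cal G}_s(x,x)-\frac{s^2}{2}\int_0^1dz\;{\rm Tr}\left[L_h{\cal G}_{(1-z)s}L_h{\cal G}_{zs}\right].\tag{16}
$$

The first term is exactly proportional to $1/s$, so it drops out of Eq. (12).

In the second term the kernels are symmetric, and we orient both from the primed to the unprimed vertex. Let $P=k_1+k_2$. As in Ref. [13], the two delta functions from Eq. (14) impose

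$$
k_1=zP,\qquad k_2=(1-z)P,\qquad \tau=2Ms,
$$

with Jacobian $1/2s$. Here $M$ is the reduced mass of the pair,

$$
M=z(1-z)P=\tfrac14(1-\gamma^2)P,\qquad \gamma=2z-1 .
$$

Both particles move in the same harmonic trap, so the center of mass separates, as in Kohn's theorem [15]. With $x=zx_1+(1-z)x_2$ and $r=x_1-x_2$,

$$
U_{k_1}(x_1,x_1')\,U_{k_2}(x_2,x_2')=U_P(x,x')\,U_M(r,r').\tag{17}
$$

The difference of derivatives in Eq. (15) becomes $\gamma\,\partial_I+2\delta_I^a\,\partial/\partial r^a$, where $\partial_I$ acts on the center of mass. We move $\partial_I$ onto $h^{IJ}$ by parts. The vertex then acts only on $U_M$, at $r=0$, as

$$
{\cal V}=Z^{ab}\frac{\partial^2}{\partial r^a\partial r^b}-\gamma\,Y^a\frac{\partial}{\partial r^a}+Q,\qquad Q=\frac{\gamma^2}{4}X+\left(\xi-\tfrac14\right)\delta R .\tag{18}
$$

The derivatives of the Gaussian (7) at $r=r'=0$ are sums over pairings. The three possible pairs are

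$$
\partial_a\partial_b\to iM\Omega_{ab},\qquad \partial'_a\partial'_b\to iM\Omega'_{ab},\qquad \partial_a\partial'_b\to-iMW_{ab}.
$$

Put a perturbation $f$ at the unprimed vertex and $h$ at the primed one, and take $P>0$. Applying both vertices to Eq. (17), and integrating over their positions at fixed $\tau$, gives $(M/2\pi i)\,{\cal F}(\tau)$, where

$$
{\cal F}(\tau)=\int\frac{du}{\sqrt{\det A}}\int d^2x\,d^2x'\;U_P(u,x;u',x')\;{\cal C}\,\Big|_{u'=u-\tau},\tag{19}
$$

$$
{\cal C}=(Q_f^*+iM\theta_f)(Q_h+iM\theta_h)-iM\gamma^2\,Y_f^\dagger WY_h-2M^2\,{\rm tr}\left(Z_f^*WZ_hW^T\right).\tag{20}
$$

We have abbreviated $\theta_f={\rm tr}(Z_f^*\Omega)$ and $\theta_h={\rm tr}(Z_h\Omega')$. The fields in Eq. (20) are Fourier components of momentum $P$. Those of $f$ are evaluated at $(u,x)$ and those of $h$ at $(u',x')$.

Negative $P$ gives the same contribution with the vertices exchanged. Since ${\cal C}$ is even in $\gamma$, the second term of Eq. (16) equals

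$$
\frac{i}{16\pi^2}\int_0^\infty\frac{dP}{2\pi}\int_0^1d\gamma\;\big[\tau{\cal F}(\tau)\big]_{\tau=2Ms},\qquad f=h.\tag{21}
$$

The function $\tau^3{\cal F}$ is smooth at $\tau=0$, so

$$
{\cal F}=\frac{c_3}{\tau^3}+\frac{c_2}{\tau^2}+\frac{c_1}{\tau}+O(1).
$$

Because $\tau$ is proportional to $s$, the three pole terms are exactly those subtracted in Eq. (12). No local term has to be computed separately. The quadratic part of the action is $S^{(2)}_{eff}=I(h,h)/32\pi^2$, with

$$
I(f,h)=\int_0^\infty\frac{dP}{2\pi}\int_0^1d\gamma\int_0^\infty d\tau\left\{e^{-im^2\tau/2M}\left[{\cal F}-\frac{c_3}{\tau^3}-\frac{c_2}{\tau^2}\right]-\frac{c_1}{\tau}\,e^{-i\mu^2\tau/2M}\right\}.\tag{22}
$$

The CTP action also requires the correlator that joins the two branches of the contour. On solutions of the field equation, $T(h)=-\int\chi L_h\chi$ up to a c-number. We apply Wick's theorem with Eq. (8), and use

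$$
\frac{dk_1dk_2}{k_1k_2}=\frac{dP\,dz}{M},\qquad \frac1{k_1}+\frac1{k_2}=\frac1M .
$$

The steps (17)–(20) are unchanged, and give

$$
\langle T(f)T(h)\rangle_c=\frac{J(f,h)}{8\pi^2i},\qquad J(f,h)=\int_0^\infty\frac{dP}{2\pi}\int_0^1d\gamma\int_{-\infty}^\infty d\tau\;e^{-im^2\tau/2M}{\cal F}(\tau).\tag{23}
$$

This is a sum over two particle states, each with $P>0$, and gauge invariance holds for each $P$. Eq. (23) is therefore valid for all test tensors, with no restriction near $P=0$.

The kernel in Eq. (19) is singular at $\tau=0$ and at conjugate points, where $\det A=0$. The mode sum defines it at both. We damp large relative momenta by multiplying $U_M$ on each side by $e^{\epsilon\partial_r^2/2M}$. This is free evolution for an imaginary time, so in Eq. (5) and in $\det A$ it amounts to

$$
A\to A-i\epsilon(\dot A+B)-\epsilon^2\dot B,\qquad \dot A\to\dot A-i\epsilon\dot B,\qquad B\to B-i\epsilon\dot B .\tag{24}
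$$

The root of $\det A$ is followed continuously from $\tau=0$. The regulated kernel is an overlap of Gaussian wave packets, and is finite everywhere.

To see that the limit $\epsilon\to0$ exists, define the vector

$$
\Psi_h^\epsilon=\int du\;e^{im^2u/2M}\,U_P(u_0,u)\,U_M(u_0,u)\,e^{\epsilon\partial_r^2/2M}\,{\cal V}_h^T\,\delta^2(r),\tag{25}
$$

where ${\cal V}^T$ is the transpose of ${\cal V}$. The $\tau$ integral in Eq. (23) equals $(2\pi i/M)\langle\Psi_f^\epsilon,\Psi_h^\epsilon\rangle$, which by unitarity is independent of $u_0$.

Split $h$ into finitely many pieces, each supported in an interval of $u$ that is free of conjugate points. For each piece the prescription reduces to $\tau\to\tau-i0$, so $\langle\Psi^\epsilon,\Psi^{\epsilon'}\rangle$ converges as $\epsilon,\epsilon'\to0$. Each piece of $\Psi_h^\epsilon$ thus converges in norm, and so does their sum. Hence the kernel is a well defined distribution in $u$ and $u'$, through any number of conjugate points. The same representation shows that $J(h,h)/i\geq0$, so the noise kernel is positive.

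Unitarity also gives ${\cal F}_{fh}(\tau)^*=-{\cal F}_{hf}(-\tau)$. Consequently $-I(h,f)^*$ is the integral of the integrand of Eq. (22) over $\tau<0$. That integrand is bounded at $\tau=0$, so we may replace $\tau$ by $\tau-i0$ in each of its terms. The subtractions then integrate to zero over the whole line, as one sees by closing the contour in the lower half plane. We obtain the exact fluctuation-dissipation relation

$$
J(f,h)=I(f,h)-I(h,f)^* .\tag{26}
$$

Let $h^\pm$ be the perturbations on the two branches, and put $h^d=h^+-h^-$ and $h^c=(h^++h^-)/2$. To second order, the matter part of the CTP action is

$$
S_{CTP}=S^{(2)}_{eff}[h^+]-S^{(2)}_{eff}[h^-]^*-\frac i4\langle T(h^-)T(h^+)\rangle_c
=\frac{I(h^d,h^+)+I(h^d,h^-)^*}{32\pi^2}.\tag{27}
$$

This equals $\frac12D(h^d,h^c)+\frac i8N(h^d,h^d)$, with

$$
D(f,h)=\frac{1}{8\pi^2}\,{\rm Re}\,I(f,h),\qquad N(f,h)=\frac{1}{8\pi^2}\,{\rm Im}\left[I(f,h)+I(h,f)\right].\tag{28}
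$$

These expressions hold for every profile $K(u)$.

Since $N$ is positive, $e^{-N(h^d,h^d)/8}$ is the average of $e^{i\eta(h^d)/2}$ over a centered Gaussian source $\eta(f)=\int f^{\mu\nu}T^{stoch}_{\mu\nu}$. When ${\rm tr}K=0$ the wave solves the mean field equations exactly. We add the gravitational action, vary with respect to $h^d$, and set $h^d=0$. The ELEs are, for every $f$,

$$
\frac{1}{8\pi G}\int f^{\mu\nu}\delta G_{\mu\nu}[h]-4\int\Big(\alpha\,\delta R[f]\,\delta R[h]+\beta\,\delta R_{\mu\nu}[f]\,\delta R^{\mu\nu}[h]\Big)=\frac{{\rm Re}\,I(f,h)}{8\pi^2}+\eta(f),\tag{29}
$$

$$
\langle\eta(f)\,\eta(h)\rangle=\frac{1}{8\pi^2}\,{\rm Im}\left[I(f,h)+I(h,f)\right].\tag{30}
$$

**Eqs. (29) and (30), with $I$ given by Eqs. (19), (20) and (22), are the main result of this paper.** They are exact in the background curvature, for any $m$ and $\xi$. The response is retarded. The source is exactly conserved, since $N$ vanishes on gauge transformations. If ${\rm tr}K\neq0$, one must add the response of the classical matter that supports the wave.

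The Einstein term is simple in the same variables. With $V_a=Y^a$ and $V_v=0$, one has $\delta R_{IJ}=\partial_{(I}V_{J)}-\frac12\Box h_{IJ}-\frac12\partial_I\partial_J{\rm tr}Z$. Therefore

$$
\int f^{\mu\nu}\delta G_{\mu\nu}[h]=-\frac12\int\left[{\rm tr}(Z_f\Box Z_h)-{\rm tr}Z_f\,\Box\,{\rm tr}Z_h+2Y_f\cdot Y_h+X_f\,{\rm tr}Z_h+X_h\,{\rm tr}Z_f\right].\tag{31}
$$

Classical gravitons have $X=Y={\rm tr}Z=0$ and $\Box Z=0$.

Let us check that Ref. [5] is recovered when $K=0$. For a mode of momentum $p$,

$$
{\cal F}\,d\tau=\frac{ds}{s}\,{\cal C}E,\qquad E=e^{-(1-\gamma^2)y/4},\qquad y=isp^2 .
$$

By Lorentz invariance it suffices to consider two modes. A transverse traceless mode has ${\cal C}=2|\delta R_{\mu\nu}|^2/y^2$. A conformal mode $h_{\mu\nu}=2\vartheta g_{\mu\nu}$ has $Z=2\vartheta$, $Y=0$, $X=2p^2\vartheta$ and $\delta R=6p^2\vartheta$. This gives

$$
{\cal C}=|\delta R|^2\left(q^2-\frac{2q}{3y}+\frac{2}{9y^2}\right),\qquad q=\xi-\frac14+\frac{\gamma^2}{12}.
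$$

We remove the negative powers of $y$ with the identity

$$
(2j+1)\int_0^1\gamma^{2j}E\,d\gamma=1-\frac y2\int_0^1\gamma^{2j+2}E\,d\gamma .
$$

The boundary terms are the ones subtracted in Eq. (22). What remains is

$$
S^{(2)}_{eff}=-\frac{1}{32\pi^2}\int\frac{d^4p}{(2\pi)^4}\int_0^1d\gamma\left(\chi_1|\delta R|^2+\chi_2|\delta R_{\mu\nu}|^2\right)\ln\frac{m^2+\frac14(1-\gamma^2)p^2-i0}{\mu^2},\tag{32}
$$

with $\chi_2=\gamma^4/12$ and $\chi_1+\frac13\chi_2=\frac12\big[\big(\xi-\frac{1-\gamma^2}{4}\big)^2-\frac{\gamma^4}{36}\big]$. These are the form factors used in Ref. [5].

To first order in a traceless $K$, Eq. (4) gives $\det A=\tau^2$ and

$$
\begin{aligned}
\Omega&=\frac1\tau-\frac1{\tau^2}\int_{u'}^u(\bar u-u')^2K(\bar u)\,d\bar u,\\
\Omega'&=\frac1\tau-\frac1{\tau^2}\int_{u'}^u(u-\bar u)^2K(\bar u)\,d\bar u,\\
W&=\frac1\tau+\frac1{\tau^2}\int_{u'}^u(u-\bar u)(\bar u-u')K(\bar u)\,d\bar u .
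\end{aligned}\tag{33}
$$

This allows a test in curved space. By the Gauss-Bonnet identity $b_2$ is quadratic in the Ricci tensor, so $c_1$ must vanish for every $f$ when $h$ is a classical graviton. The first term of Eq. (20) contributes $\frac13M^2\,{\rm tr}Z_f^*\,{\rm tr}(KZ_h)$ to its integrand. The last term contributes $-\frac13M^2\,{\rm tr}(Z_f^*\{K,Z_h\})$. They cancel, because traceless symmetric $2\times2$ matrices obey $\{K,Z_h\}={\rm tr}(KZ_h)\,1$.

Eq. (33) also extends the expansion of Ref. [5] by one order on any weak source-free background. In transverse traceless gauge, such a background is a superposition $\int d^2\hat q\;\bar h^{\hat q}(t-\hat q\cdot\vec x)$. Each term is a wave of the form (3), written in Rosen coordinates, with $K=-\frac12\ddot{\bar h}^{\hat q}$. Eq. (19) involves only scalars and components in a parallel frame, so it holds in those coordinates too.

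The first order change of $D$ and $N$ is linear in the background. It is therefore the integral over $\hat q$ of the first order part of Eq. (28), in which $U_P$, $X$, $Y$ and $Z$ are expanded together with Eq. (33). For $D$ the condition $P\neq0$ excludes only momenta orthogonal to the background wave vector, and so excludes no timelike momentum.

The on-shell part of Eq. (29) is the quantity studied in Ref. [12]. Write $Z_P=e(u)\psi$, with $e$ a traceless matrix and $i\dot\psi=H_P\psi$. To order $G$, the mean of $e$ obeys

$$
\dot e=\frac{G}{2\pi iP}\int_0^1d\gamma\,M^2\int_0^\infty d\tau\,e^{-im^2\tau/2M}\left(\Pi-\frac{2}{\tau^3}\right)e,\tag{34}
$$

where $\Pi e$ is the traceless part of $[\Omega\,{\rm tr}(e\Omega')+2WeW^T]/\sqrt{\det A}$.

For constant $K={\rm diag}(\omega^2,-\omega^2)$ and off-diagonal $e$, one finds $\Pi=2\omega^3(\sin\omega\tau\,\sinh\omega\tau)^{-3/2}$. Eq. (24) places the contour below the real axis, and we rotate it to $\tau=(1-i)a/\omega$. For $m=0$, $|e|^2$ then decays in $u$ at the rate

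$$
\Gamma=\frac{\sqrt2\,GP\omega^2}{15\pi}\int_0^\infty da\left[(2a^2)^{-3/2}-(\sin^2a+\sinh^2a)^{-3/2}\right]>0 .\tag{35}
$$

By Eq. (30) the noise has a proportional power on the graviton mass shell, where it vanishes in flat space. Since $\omega^2=({\rm tr}K^2/2)^{1/2}$, this effect is not analytic in the curvature. No finite order of the curvature expansion contains it.

We can now ask how much the running couplings determine. For $m=0$ the $\gamma$ integral in the noise kernel is elementary:

$$
\int_0^1d\gamma\,{\cal C}=\Theta_f\Theta_h+\frac{(X_f^*-iP\theta_f)(X_h-iP\theta_h)}{180}-\frac{iP}{30}\,Y_f^\dagger WY_h-\frac{P^2}{15}\,{\rm tr}\left(Z_f^*WZ_hW^T\right).\tag{36}
$$

Here $\Theta_h=(\xi-\frac16)\delta R_h+\frac1{12}\Box\,{\rm tr}Z_h+\frac{iP}{6}\theta_h$. The factor $\Theta_f$ is the same expression with the conjugate fields of $f$ and with $\theta_f$.

Choose $Y_f=Z_f=0$ and $X_h=Y_h={\rm tr}Z_h=0$. Then

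$$
N(f,h)=\frac{\xi-\frac15}{48\pi^2}\,{\rm Re}\int_0^\infty\frac{P\,dP}{2\pi}\int\frac{du\,du'}{\sqrt{\det A}}\int d^2x\,d^2x'\;X_f^*\,U_P\,{\rm tr}(Z_h\Omega').\tag{37}
$$

This vanishes in flat space. On a vacuum wave, Eq. (33) shows that ${\rm tr}(Z_h\Omega')/\sqrt{\det A}\to-\frac13{\rm tr}(Z_hK)$ as $\tau\to0$. The integral is therefore nonzero if $X_f={\rm tr}(Z_hK)\neq0$ and the supports are short in $u$.

Eq. (13) depends on $\xi$ only through $(\xi-\frac16)^2$, and the running of the Euler term does not depend on $\xi$. Massless fields with $\xi=0$ and $\xi=\frac13$ thus have the same running couplings. Their noise correlators (37), however, are in the ratio $-3:2$. The determination of the ELEs by the running couplings holds at lowest order and fails at the next.

Finally, Eq. (36) governs the high frequency noise in any spacetime. Take a Gaussian Hadamard state on an arbitrary metric $g$. Take also a null geodesic segment inside a convex neighborhood where [16]

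$$
G^+=\frac{1}{8\pi^2}\left(\frac{\Delta^{1/2}}{\sigma_\epsilon}+V\ln\sigma_\epsilon\right)+G_{reg}.
$$

Here $\sigma_\epsilon$ is the world function with the Wightman prescription, $V$ is smooth, and $G_{reg}$ has any required number of derivatives. Every sufficiently short segment lies in such a neighborhood.

In null Fermi coordinates, let $\Phi_\lambda(u,v,x)=(u,\lambda^2v,\lambda x)$. The metric $g_\lambda=\lambda^{-2}\Phi_\lambda^*g$ is smooth in $\lambda$. At $\lambda=0$ it is the plane wave (3), with $K_{ab}=R_{uaub}$ evaluated on the geodesic [17].

For a fixed, compactly supported $f_{\mu\nu}$, define $f_\lambda$ by $\Phi_\lambda^*f_\lambda=\lambda^2f$. This is a narrow beam along the geodesic, with frequency of order $\lambda^{-2}$. By scaling, $T(f_\lambda)$ equals $T(f)$ for a field of mass $\lambda m$ on $g_\lambda$, whose two point function is

$$
\lambda^2\Phi_\lambda^*G^+=\frac{\Delta_\lambda^{1/2}}{8\pi^2\sigma_{\lambda,\epsilon}}+\frac{\lambda^2\,\Phi_\lambda^*V}{8\pi^2}\ln(\lambda^2\sigma_{\lambda,\epsilon})+\lambda^2\Phi_\lambda^*G_{reg}.
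$$

The segment has no conjugate points, so the exponential map of the limiting wave is invertible. By the implicit function theorem, $\sigma_\lambda$ and $\Delta_\lambda$ are smooth in $\lambda$ down to $\lambda=0$. At $\lambda=0$ the first term is Eq. (8) with $m=0$.

By Wick's theorem, $\langle TT\rangle_c$ is bilinear in $G^+$ and its derivatives. It is thus a finite sum of regular coefficients multiplying $\sigma_{\lambda,\epsilon}^{-j}\ln^l\sigma_{\lambda,\epsilon}$. In normal coordinates for the second point, based on an orthonormal frame at the first, these are fixed distributions independent of $\lambda$. All dependence on $\lambda$ is in the test functions on which they act.

The leading terms therefore change by $O(\lambda)$, while those containing $m$, $V$ or $G_{reg}$ are $O(\lambda^2\ln\lambda)$. We conclude that

$$
\langle T(f_\lambda)T(h_\lambda)\rangle_c=\frac{1}{8\pi^2i}\,J(f,h)\Big|_{m=0}+O(\lambda).\tag{38}
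$$

The real part is the noise kernel. The imaginary part is the commutator, which gives the dissipation at separated points. The limit is the same for all such states, and it keeps the tidal curvature along the ray to all orders.

In summary, we have derived the ELEs around an arbitrary vacuum plane wave, and their matter kernels around any plane wave, for a scalar field with any mass and coupling. The result contains the kernels of Ref. [5] and supplies their first correction on weak radiative backgrounds. It also gives the high frequency noise along null rays in general spacetimes. For massless fields, it shows that the running couplings cease to determine the equations at first order in the Weyl tensor.

Like the usual ELEs, Eq. (29) is linear in the perturbation and has Gaussian noise. We have not computed the response of modes with $P=0$, and for general backgrounds with sources we have obtained only the limit (38). These problems, and the extension to spinor and vector fields, remain open.

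---

[1] N. D. Birrell and P. C. W. Davies, *Quantum Fields in Curved Space* (Cambridge University Press, 1982).

[2] B. L. Hu and E. Verdaguer, Living Rev. Relativity **11**, 3 (2008), arXiv:0802.0658.

[3] E. Calzetta and B. L. Hu, Phys. Rev. D **49**, 6636 (1994).

[4] A. Campos and E. Verdaguer, Phys. Rev. D **53**, 1927 (1996).

[5] F. C. Lombardo and F. D. Mazzitelli, Phys. Rev. D **55**, 3889 (1997), arXiv:gr-qc/9609073.

[6] R. Martín and E. Verdaguer, Phys. Rev. D **60**, 084008 (1999), arXiv:gr-qc/9904021.

[7] N. G. Phillips and B. L. Hu, Phys. Rev. D **63**, 104001 (2001), arXiv:gr-qc/0010019.

[8] G. Pérez-Nadal, A. Roura and E. Verdaguer, JCAP **05** (2010) 036.

[9] A. Eftekharzadeh, J. D. Bates, A. Roura, P. R. Anderson and B. L. Hu, Phys. Rev. D **85**, 044037 (2012), arXiv:1011.4903.

[10] H.-T. Cho, *Wightman function and stochastic gravity noise kernel in impulsive plane wave spacetimes*, arXiv:2309.02252.

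[11] A. O. Barvinsky, Yu. V. Gusev, V. V. Zhytnikov and G. A. Vilkovisky, *Covariant perturbation theory (IV)*, arXiv:0911.1168.

[12] R. Stanley and T. J. Hollowood, *Graviton propagation and vacuum polarization in curved space*, arXiv:1106.4675.

[13] T. J. Hollowood and G. M. Shore, *The causal structure of QED in curved spacetime: analyticity and the refractive index*, arXiv:0806.1019.

[14] G. W. Gibbons, Commun. Math. Phys. **45**, 191 (1975); J. Garriga and E. Verdaguer, Phys. Rev. D **43**, 391 (1991).

[15] W. Kohn, Phys. Rev. **123**, 1242 (1961).

[16] B. S. Kay and R. M. Wald, Phys. Rep. **207**, 49 (1991).

[17] R. Penrose, in *Differential Geometry and Relativity* (Reidel, Dordrecht, 1976), p. 271; M. Blau, D. Frank and S. Weiss, Class. Quantum Grav. **23**, 3993 (2006).
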